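# Analytical transition diagram of a non-linear parametric oscillator with a time defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametric oscillator can be switched between its two phase states by briefly detuning its forcing. The outcome is labelled by a half-winding number $Q$ that jumps at critical detunings. These transitions have been predicted for the linear oscillator, whereas the diagram of the saturated oscillator has only been simulated and measured. We derive it here from the non-linear envelope equation. We first express $Q$ exactly in terms of one separatrix. We then prove that a relative detuning smaller than one eighth of the forcing amplitude flips the phase for any damping, and that this constant is optimal to two parts in $10^4$. Near threshold there are exactly two transitions, and we compute their non-linear shift. At weak damping, $Q$ is given by elliptic functions up to a bounded error. It diverges in exactly four windows of detuning, two of each sign, and the number of transitions grows as the inverse damping.

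## I. Introduction

Above threshold, a parametric oscillator settles in one of two oscillations whose phases differ by $\pi$. These states have served as bits since the invention of the parametron [1], and several ways of flipping them have been demonstrated [2,3]. Apffel and Fleury [4] considered a family of time defects in which the forcing, of amplitude $\epsilon$, is detuned by a fraction $\lambda$ until it has slipped by one cycle. They classified the outcome by the number $Q$ of half-turns of the complex envelope and showed that, for a linear oscillator, $Q$ changes at $|\lambda|\approx0.37\epsilon$. For a saturated oscillator, their simulations and experiments gave an asymmetric diagram, with larger windings at negative detuning only. They explained the loss of symmetry but left the position of the transitions open.

Jara *et al.* [5] later simulated the same protocol for various dampings and found fractal-like bit-flip diagrams at weak damping. Wiggins [6] obtained a leading-order Melnikov threshold for the same type of oscillator, treating a pulse as a weak perturbation. The unperturbed phase portrait is well known [7], and the description of a critical rate as a connecting orbit is standard in rate-induced tipping [8]. The rotations that precede capture in a well are classically treated by averaging up to the separatrix [9,10], an idea that we use below. To our knowledge, no analytical prediction of the non-linear diagram of Ref. [4] is available.

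The present work provides one, without assuming that the defect is weak. We first give an exact expression for $Q$ and rules that hold for any damping. We then obtain the diagram in closed form near threshold and at weak damping, and transfer the results to the original oscillator. The proofs are gathered in Methods. No simulation or experiment was performed, and values preceded by $\approx$ are evaluations of closed formulas.

## II. Results

### A. Envelope equation and time defect

We use the model of Ref. [4],

$$\ddot\psi+\frac2\tau\dot\psi+\omega^2\left[1+\epsilon\cos(2\omega t+2\phi)\right](\psi-\alpha\psi^3)=0, \tag{1}$$

with $\alpha>0$. The phase $\phi$ vanishes for $t<0$, equals $\lambda\omega t$ until it reaches $\pm\pi$, and is constant afterwards. The instability threshold is $\epsilon_c=4/\omega\tau$, and we set

$$\kappa=\epsilon_c/\epsilon\in(0,1),\qquad \delta=4\lambda/\epsilon,\qquad s=\sqrt{1-\kappa^2}.$$

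We write $\psi=\sqrt{\epsilon/6\alpha}\,(z\,e^{i\omega t+i\pi/4}+\mathrm{c.c.})$ and denote by a prime the derivative with respect to $u=\epsilon\omega t/4$. The envelope equation of Ref. [4] becomes

$$z'=-\kappa z-i|z|^2z+z^*e^{2i\phi}, \tag{2}$$

with $\phi=\delta u$ for $0\le u\le T=\pi/|\delta|$. The case $\alpha<0$ follows by complex conjugation, which reverses the signs of $\lambda$ and $Q$.

With $z=\sqrt n\,e^{i(\theta+\phi)}$, the evolution during the defect is

$$\theta'=-\delta-n-\sin2\theta,\qquad n'=2n(\cos2\theta-\kappa). \tag{3}$$

Before and after the defect, Eq. (3) holds with $\delta=0$. The oscillator starts in the phase state $n=s$, $\theta=\theta_*=-\frac12\arccos\kappa$. If it ends in a phase state, its half-winding number is

$$Q=\frac{\arg z(\infty)-\arg z(0)}{\pi}=\operatorname{sgn}\delta+\frac{\theta(\infty)-\theta_*}{\pi},$$

and the phase flips when $Q$ is odd. We call $\delta$ a *transition* if instead $z\to0$.

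### B. Exact expression of the winding number

We introduce the quasi-energy $H=n^2/2+n\sin2\theta$ and write $\theta_T$, $n_T$, $H_T$ for values at the end of the defect. Let $S(x)$ be the solution of

$$\frac{dS}{dx}=2\kappa\left[\sin2x+\sqrt{\sin^22x+2S}\right],\qquad S(0)=0, \tag{4}$$

that is positive for $x>0$. It is unique and increases to infinity. It gives the quasi-energy along the separatrix that spirals into the origin. Finally, let

$$\Theta=\theta_T-S^{-1}\big(\max(H_T,0)\big). \tag{5}$$

**Theorem 1.** *The detuning $\delta\neq0$ is a transition if and only if $\Theta\in\pi/2+\pi\mathbb Z$. Otherwise the oscillator reaches a phase state, and*

$$Q=\operatorname{sgn}\delta+\operatorname{round}(\Theta/\pi), \tag{6}$$

*where* round *is the nearest integer.*

The transition curves are thus level lines of one continuous function. The second term of Eq. (5) measures the rotation left to the oscillator before damping traps it.

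### C. Rules valid for any damping

**Theorem 2.** *For every $\kappa\in(0,1)$:*

*(a) $Q=\operatorname{sgn}\delta$ if $0<|\delta|\le1/2$, that is, if $0<|\lambda|\le\epsilon/8$.*

*(b) $Q=0$ if $|\delta|\ge15$.*

*(c) $Q\le1$ for $\delta>0$, and $Q\le0$ for $\delta<0$.*

*(d) There are finitely many transitions, and $Q$ changes by at most one at each.*

Statement (a) gives a bit-flip protocol that requires no knowledge of the damping or of the non-linear coefficient. We show below that it fails if $1/2$ is replaced by $0.5001$, and that every integer allowed by (c) occurs.

### D. Transition diagram near threshold

Let $\beta\approx0.828$ be the root of $\beta+\pi\sin\beta=\pi$ in $(0,\pi/2)$. Set $\delta_0=1/\cos\beta\approx1.478$ and $T_0=\pi\cos\beta$.

**Theorem 3.** *For $s$ small enough, there are exactly two transitions,*

$$\delta_\pm=\pm\delta_0-cs+O(s^2),\qquad c=\frac{\tan^2\beta\,\left(10-6\sin^2\beta-\frac43e^{-2T_0}\right)}{(1+T_0)(1+3\sin^2\beta)}\approx0.971. \tag{7}$$

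*One has $Q=1$ on $(0,\delta_+)$, $Q=-1$ on $(\delta_-,0)$, and $Q=0$ outside $[\delta_-,\delta_+]$.*

In the original variables, to first order in $s$,

$$\lambda_\pm/\epsilon\approx\pm0.370-0.243\sqrt{1-\epsilon_c^2/\epsilon^2}.$$

The first term is the linear result of Ref. [4]. The second moves both transitions in the same direction, so the asymmetry sets in as $\sqrt{\epsilon-\epsilon_c}$. For $\epsilon=0.03$ and $\omega\tau=200$, Ref. [4] reports a simulated transition at $0.54\,\%$. The linear theory gives $1.11\,\%$, whereas Eq. (7) gives $0.57\,\%$, although $s\approx0.75$ is not small.

### E. Transition diagram at weak damping

Let $q(u)$ be the solution of

$$q'^2=4(q-1)\left[(q-\delta)^2-\delta^2q\right],\qquad q\sim u^{-2}\quad(u\to0). \tag{8}$$

It is a Weierstrass function shifted by the constant $(1+\delta)^2/3$. With $E(k)$ the complete elliptic integral of the second kind of modulus $k$, we define

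$$Y(\delta)=\frac{2|\delta|}{\sqrt{q(\pi/|\delta|)}},\qquad W(\delta)=\frac14\int_1^{\max(1,Y)}\frac{dy}{E(1/y)}. \tag{9}$$

**Theorem 4.**

*(a) There is an absolute constant $C$ such that, for all $\kappa\in(0,1)$ and all $\delta\ne0$ other than transitions,*

$$\left|Q+W(\delta)/\kappa\right|\le C. \tag{10}$$

*(b) The set where $W>0$ consists of exactly four bounded open intervals (windows) with disjoint closures. The first positive window starts between $0.5$ and $0.5001$. For fixed $\delta$ outside these closures and small $\kappa$, $Q$ has the value given in Table I.*

*(c) As $\kappa\to0$, the number of transitions is $V/\kappa+O(1)$, where $V$ is the total variation of $W$.*

**Table I.** The diagram for $\kappa\to0$. The edges are approximate values of the roots characterized in Methods F.

| Range of $\delta=4\lambda/\epsilon$ | $Q$ |
|---|---|
| below $-8.7$ | $0$ |
| $-8.7$ to $-1.58$ | $-W/\kappa+O(1)$ |
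| $-1.58$ to $-1.10$ | $-1$ |
| $-1.10$ to $-0.72$ | $-W/\kappa+O(1)$ |
| $-0.72$ to $0$ | $-1$ |
| $0$ to $0.50002$ | $+1$ |
| $0.50002$ to $0.5003$ | $-W/\kappa+O(1)$ |
| $0.5003$ to $0.67$ | $0$ |
| $0.67$ to $3.39$ | $-W/\kappa+O(1)$ |
| above $3.39$ | $0$ |

In a window, the defect throws the oscillator out of its well. The envelope then rotates clockwise whatever the sign of $\lambda$, because the non-linearity lowers the frequency.

Arbitrarily large windings therefore occur for positive detuning too. They require a much weaker damping, since $W(3/2)\approx0.05$ whereas $W(-3)\approx0.77$. This is consistent with their absence from the diagrams of Ref. [4].

Since $\Theta$ is continuous, $Q$ cannot skip a value as $\delta$ varies. All the integers allowed by Theorem 2(c) thus occur at small $\kappa$, and $Q=0$ occurs for some $\delta$ between $0.5$ and $0.5001$.

The flip and no-flip bands become numerous at weak damping, but their number stays finite. A true fractal in $\lambda$, as suggested by the simulations of Ref. [5], would have to come from terms beyond Eq. (2).

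### F. Back to the oscillator

For Eq. (1), we define $\pi Q$ as the limiting phase difference between the envelope and that of the undisturbed limit cycle.

**Theorem 5.** *Fix $\kappa\in(0,1)$ and a value $\delta\neq0$ that is not a transition. For $\epsilon$ small enough, the solution of Eq. (1) that starts on one of the two subharmonic cycles converges to one of them, and $Q$ is given by Eq. (6).*

In particular, Eq. (1) itself produces every $Q\le1$ with $\lambda>0$ and every $Q\le0$ with $\lambda<0$.

## III. Conclusion

We have obtained the non-linear transition diagram of a parametric oscillator with a time defect. Two slightly shifted transitions near threshold give way, at weak damping, to four cascades whose position, height and number of steps are explicit. The detunings $0<|\lambda|\le\epsilon/8$ flip the phase throughout this evolution.

At intermediate damping, Eq. (6) is exact but its evaluation requires integrating Eqs. (3) and (4). We have not estimated how small $s$ and $\epsilon$ must be in Theorems 3 and 5. A quantitative description of Faraday waves may also require terms that are absent from Eq. (1), as noted in Ref. [4].

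## IV. Methods

### A. Two energy identities

Set

$$v=n+\sin2\theta,\qquad h=\tfrac12v^2+\tfrac12(\cos2\theta-\kappa)^2.$$

Differentiating with Eq. (3) gives $h'=-\delta n'-2\kappa v(v+\delta)$. Since $\theta'=-(v+\delta)$,

$$\left[h+\delta(n+2\kappa\theta)\right]'=-2\kappa\,\theta'^2. \tag{11}$$

The function $h$ vanishes in the phase states. On the lines $\theta\in\pi/2+\pi\mathbb Z$, it satisfies $h\ge h_c=(1+\kappa)^2/2$. For $\delta=0$, one also finds

$$H'=2\kappa n\,\theta'. \tag{12}$$

### B. Phase portrait and proof of Theorem 1

Consider Eq. (3) with $\delta=0$ on $n\ge0$. By Eq. (11), $h$ does not increase, so $n$ is bounded. An orbit on which $\theta'\equiv0$ is a fixed point, and the fixed points are isolated. By LaSalle's principle, every orbit converges to one of them. There are three families, with $m\in\mathbb Z$:

- The phase states $(\theta_*+m\pi,s)$ are sinks, with Jacobian trace $-2\kappa$ and determinant $4s^2$.
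- The points $(m\pi,0)$ attract no orbit with $n>0$, because $n'>0$ near them.
- The points $((m-\frac12)\pi,0)$ are saddles, with eigenvalues $2$ and $-2(1+\kappa)$.

Each saddle attracts exactly one orbit with $n>0$, the separatrix $\Sigma_m$. Near the saddle it is a graph

$$\theta=(m-\tfrac12)\pi+f(n,\kappa),\qquad f=\frac{n}{4+2\kappa}+O(n^2). \tag{13}$$

On this graph $H=\kappa n^2/(4+2\kappa)+O(n^3)$, which is positive for small $n$.

Wherever $n>0$ and $H\ge0$, one has $\theta'=-\sqrt{\sin^22\theta+2H}<0$, and $H$ decreases by Eq. (12). Hence $H>0$ on all of $\Sigma_m$. This orbit is therefore a graph $H=S(x)$ with $x=\theta-(m-\frac12)\pi$, and Eq. (12) becomes Eq. (4).

Conversely, a positive solution of Eq. (4) defines an orbit that tends to the saddle, so it is unique. The right-hand side of Eq. (4) is positive and grows at most like $\sqrt S$. Thus $S$ is increasing and defined for all $x>0$. It gains at least $4\kappa$ whenever $x$ advances by $\pi$, so it is unbounded.

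Now regard $\Theta=\theta-S^{-1}(\max(H,0))$ as a continuous function on the half-plane $n>0$. On the lines $\theta\in\pi/2+\pi\mathbb Z$ one has $H=n^2/2>0$. The level set $\Theta=(m-\frac12)\pi$ thus lies in $H>0$, where it coincides with $\Sigma_m$. No other orbit crosses these sets, so $\operatorname{round}(\Theta/\pi)$ is constant along every other orbit. Such an orbit converges to a sink, where $\Theta=\theta_*+m\pi$ and $|\theta_*|<\pi/4$. This proves Eq. (6). ∎

### C. Slow and fast defects: proof of Theorem 2

*(a)* During the defect, Eq. (11) gives

$$h\le\delta\left[s-n+2\kappa(\theta_*-\theta)\right]. \tag{14}$$

Suppose that $h$ reaches $h_c$ for a first time. Up to that time, $|\theta|\le\pi/2$.

For $0<\delta\le1/2$, we use $s\le1-\kappa^2/2$ and $\arcsin\kappa\le\pi\kappa/2$ to get

$$2h<s+\kappa\left(\frac\pi2+\arcsin\kappa\right)\le1+\frac\pi2\kappa+\frac{\pi-1}2\kappa^2\le(1+\kappa)^2.$$

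This contradicts $h=h_c$.

For $-1/2\le\delta<0$, one has $\theta'<0$ at $\theta=\pi/4$, so $\theta<\pi/4$. Equation (14) reads

$$h\le|\delta|\,[v+M(2\theta)],\qquad M(x)=\kappa(x-2\theta_*)-\sin x-s.$$

On $[-\pi,0]$, $M$ has its maximum at $2\theta_*$, where it vanishes. On $[0,\pi/2]$, one has $M(x)\le\kappa x-\sin x\le\kappa(x-\sin x)\le\kappa$. Thus $2h\le\sqrt{2h}+\kappa$, which is false for $h=h_c$.

In both cases $h<h_c$ during the defect, and also afterwards by Eq. (11). Therefore $\theta$ stays in $(-\pi/2,\pi/2)$ and tends to $\theta_*$.

*(b)* We work with $\Phi=\arg z$. Let $r=|n+\sin2\Phi+i(\cos2\Phi-\kappa)|$, which is $\sqrt{2h}$ evaluated at $(\Phi,n)$. Note that $n\le1+r$.

The pair $(\Phi,n)$ follows the flow with $\delta=0$, which does not increase $r$, plus the perturbation $(-\operatorname{Im}D,\,2n\operatorname{Re}D)$. Here $D=e^{2i(\Phi-\phi)}-e^{2i\Phi}$ has modulus $2|\sin\phi|$. Hence

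$$r'\le2n|\operatorname{Re}D|+2|\operatorname{Im}D|\le4|\sin\phi|\sqrt{1+(1+r)^2}.$$

Integrating from $r=0$ gives $\operatorname{arsinh}(1+r)-\operatorname{arsinh}1\le8/|\delta|$. Since $\operatorname{arsinh}2-\operatorname{arsinh}1>0.56>8/15$, we have $r<1$ at all times when $|\delta|\ge15$. Then $\Phi$ stays in $(-\pi/2,\pi/2)$ and $Q=0$. The bound on $r$ also holds for $\kappa=0$.

*(c)* One always has $\Theta\le\theta_T$. For $\delta>0$, $\theta'<0$ at $\theta=0$, so $\theta_T<0$. For $\delta<0$, $\theta'<|\delta|-\sin2\theta$. A solution of the corresponding equality needs a time $\pi/\sqrt{\delta^2-1}>T$ to advance by $\pi$, and never does so if $|\delta|\le1$. Thus $\theta_T<\pi$, and Eq. (6) gives the claim.

*(d)* The transitions form a closed subset of the compact set $K=\{1/2\le|\delta|\le15\}$. They satisfy $H_T>0$, and $\Theta$ is analytic in $\delta$ wherever $H_T>0$. If they accumulated, a whole component of $\{H_T>0\}$ would consist of transitions. Its endpoints would lie in $K$ and be transitions too, so they would satisfy $H_T>0$, which is absurd. The size of the jumps follows from the continuity of $\Theta$. ∎

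### D. Expansion near threshold: proof of Theorem 3

By Theorem 2, we may assume $\delta\in K$. We set $n=sN$, so that

$$\theta'=-\delta-sN-\sin2\theta,\qquad N'=2N\left(\cos2\theta-\sqrt{1-s^2}\right),$$

with $N(0)=1$ and $\theta(0)=-\frac12\arcsin s$. This problem is analytic at $s=0$, and $n_T=O(s)$ uniformly on $K$.

On a separatrix, $S\le n^2/2+n$. Moreover $S$ is increasing, and $S(x)\ge2\kappa(1-\cos2x)$ for $x\le\pi/2$. Small $n$ therefore forces small $x$, uniformly for $\kappa$ near $1$, and the point belongs to the local graph (13). The saddle is still hyperbolic at $\kappa=1$, so $f$ is smooth there. The transitions are thus the zeros of

$$F_m(\delta,s)=\theta_T-(m-\tfrac12)\pi-f(sN_T,\kappa).$$

This problem is symmetric under $(\theta,\delta,s)\to(-\theta,-\delta,-s)$, so it suffices to treat $\delta>0$.

At $s=0$, $\theta$ is the polar angle of the solution of $x'=x+\delta y$, $y'=-y-\delta x$ that starts at $(1,0)$. For $\delta\le1$, it stays in $(-\pi/4,0]$. For $\delta=1/\cos\beta>1$ and $\Omega=\tan\beta$,

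$$x=\frac{\sin(\Omega u+\beta)}{\sin\beta},\qquad y=-\frac{\sin\Omega u}{\sin\beta}.$$

The quantity $\Omega T+\beta=\pi\sin\beta+\beta$ increases from $0$ to $3\pi/2$. The only zero is therefore $\delta=\delta_0$, with $m=0$ and $\Omega T_0=\pi-\beta$.

At this point we put $p=\sin^2\beta$ and

$$R=x^2+y^2=\left[1-\cos\beta\cos(2\Omega u+\beta)\right]/p.$$

Then $R'=2R\cos2\theta$, $R(T_0)=1$ and $N=Re^{-2u}$. The variational equations are $(R\,\partial_\delta\theta)'=-R$ and $(R\,\partial_s\theta)'=-R^2e^{-2u}$, with initial values $0$ and $-1/2$. The dependence of $T$ on $\delta$ adds $\theta'(T_0)\,dT/d\delta=T_0$. Hence

$$\partial_\delta F_0=T_0-\int_0^{T_0}R\,du,\qquad \partial_sF_0=-\frac12-\int_0^{T_0}R^2e^{-2u}du-\frac{e^{-2T_0}}6.$$

Both integrals are elementary:

$$\int_0^{T_0}R\,du=\frac{T_0+1-p}{p},\qquad \int_0^{T_0}R^2e^{-2u}du=\frac{19-15p-(3+p)e^{-2T_0}}{2(1+3p)}.$$

This gives

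$$\partial_\delta F_0=-\frac{1+T_0}{\tan^2\beta},\qquad \partial_sF_0=-\frac{10-6p-\frac43e^{-2T_0}}{1+3p}.$$

The zero is simple. By compactness and the implicit function theorem, it remains the only one for small $s$ and equals $\delta_0-cs+O(s^2)$. The symmetry gives $\delta_-(s)=-\delta_+(-s)$, and Theorem 2(a,b) fixes the values of $Q$. ∎

### E. Counting half-turns: proof of Theorem 4(a)

*During the defect.* For $\kappa=0$, the orbit starts at $n=1$, $\theta=-\pi/4$ and conserves $H+\delta n=\delta-1/2$. With $\xi=1-n$, this gives $h=H+1/2=\delta\xi$ and

$$2n(1+\sin2\theta)=\xi(2\delta-\xi),\qquad 2n(1-\sin2\theta)=(2-\xi)^2-2\delta\xi. \tag{15}$$

The product of these two expressions is $n'^2$. Setting $q=2\delta/\xi$ yields Eq. (8) and $h=2\delta^2/q$. Thus $1+2H_T=Y^2$ at $\kappa=0$.

*After the defect.* Define

$$I(H)=\int_0^\pi\sqrt{\sin^22x+2H}\,dx,\qquad w(H)=\int_0^H\frac{d\tilde H}{2I(\tilde H)}.$$

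With $y=\sqrt{1+2H}$, one has $I=2yE(1/y)\ge2$. Therefore $W=w(\max(H_T,0))$ at $\kappa=0$. We claim that, for all $\kappa\in(0,1)$ and $H\ge0$,

$$\left|\frac{S^{-1}(H)}\pi-\frac{w(H)}\kappa\right|\le\frac{I(H)}2. \tag{16}$$

Let $S_j=S(j\pi)$ and $I_j=I(S_j)$. The bracket in Eq. (4) is non-negative and increases with $S$. At fixed $S$, its integral over a period is $I(S)$. Hence $2\kappa I_j\le S_{j+1}-S_j\le2\kappa I_{j+1}$, and

$$\frac{I_j}{I_{j+1}}\le\frac{w(S_{j+1})-w(S_j)}\kappa\le\frac{I_{j+1}}{I_j}.$$

The middle term thus differs from $1$ by at most $(I_{j+1}-I_j)/2$. If $S_J\le H<S_{J+1}$, the same argument gives

$$0\le\frac{w(H)-w(S_J)}\kappa\le1+\frac{I(H)-I_J}2.$$

The errors telescope from $I_0=2$. Since $J\le S^{-1}(H)/\pi<J+1$, Eq. (16) follows.

*Conclusion.* For $\delta\in K$ and $\kappa\in[0,1]$, the duration $T$ is at most $2\pi$, and the initial data differ by $O(\kappa)$ from their values at $\kappa=0$. So $\theta_T$ and $H_T$ are uniformly bounded, and $H_T$ differs by $O(\kappa)$ from its undamped value. As $w$ is Lipschitz, Eq. (16) gives

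$$\Theta/\pi=-W(\delta)/\kappa+O(1) \tag{17}$$

uniformly, which proves Eq. (10) on $K$.

Outside $K$, one has $|Q|\le1$ and $W=0$. Indeed $q\ge1$ gives $Y\le2|\delta|\le1$ for $|\delta|\le1/2$, and Methods C gives $Y=r<1$ for $|\delta|\ge15$. ∎

### F. Position of the windows: proof of Theorem 4(b)

We take $\kappa=0$ and $|\delta|>1/2$, and set $\mu=1/(2\delta)$. In the time $\sigma=|\delta|u$, the defect lasts $\pi$, and $X=1/(2h)$ obeys

$$(dX/d\sigma)^2=16P(X),\qquad P=(X-\mu^2)\left[(X-\mu/2)^2-X/4\right].$$

The variable $X$ travels from infinity to the largest root $X_0<1$ of $P$, and back. The time needed to reach $X=1$ and the period are

$$a=\frac14\int_1^\infty\frac{dX}{\sqrt P},\qquad b=\frac12\int_{X_0}^\infty\frac{dX}{\sqrt P},$$

with $a<b/2$. Thus $W>0$ exactly when

$$jb+a<\pi<(j+1)b-a\quad\text{for some integer }j\ge0. \tag{18}$$

For $-1/8<\mu<1$, a second form is useful. The conservation law gives $\theta'^2=(\delta+\sin2\theta)^2+2\delta-1$. With $\chi=|2\theta+\pi/2|$, this reads $d\chi/d\sigma=2/g$, where

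$$g=\left[1+4\mu(1-\cos\chi)-4\mu^2\sin^2\chi\right]^{-1/2}.$$

The bracket is positive in this range of $\mu$. Along the orbit, $n$ is a monotone function of $\sin2\theta=-\cos\chi$. One has $H=0$ when $n=1-\mu=-2\sin2\theta$. Therefore

$$a=\frac12\int_0^{\chi_0}g\,d\chi,\qquad b=\frac12\int_0^{2\pi}g\,d\chi,\qquad \cos\chi_0=\frac{1-\mu}2.$$

At $\mu=0$, these formulas give $a=\pi/6$ and $b=\pi$.

#### 1. Positive detuning

Maximizing the bracket over $\mu$ gives $g\ge|\cos(\chi/2)|$. Since $\chi_0<\pi/2$,

$$2b-a\ge\frac12\int_{\pi/2}^{4\pi}|\cos(\chi/2)|\,d\chi=4-\frac1{\sqrt2}>\pi.$$

Only $j=0$ and $j=1$ can occur in Eq. (18), and three equations remain.

*The equation $a=\pi$.* For $X\ge1$, $P$ decreases with $\mu$. So $a$ increases from $\pi/6$ to infinity, and there is one root.

To locate it, let $e=(1-\mu)/2$. The roots of $P$ are $\mu^2$ and $X_\pm=(\sqrt{1+8\mu}\pm1)^2/16$. They satisfy $\mu^2\le1-e$, $X_+\le1-e$ and $X_-\le1/4$. Hence

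$$a\le\frac14\int_0^\infty\frac{dy}{(y+e)\sqrt{y+3/4}}\le\frac{\ln(3/e)}{4\sqrt{3/4-e}}.$$

At $\delta=0.5001$ one has $9\times10^{-5}<e<10^{-4}$, so $a<3.01$. The root lies in $0.5<\delta<0.5001$.

*The equation $b-a=\pi$.* The function $b-a=\frac12\int_0^{2\pi-\chi_0}g\,d\chi$ goes from $5\pi/6$ to infinity. The bracket defining $g$ is concave in $\mu$, so $g$ is convex in $\mu$.

At a root, freeze the upper limit. The resulting convex function equals $\pi-\chi_0/2$ at $\mu=0$, so its slope at the root is at least $\chi_0/(2\mu)>\pi/6$. The motion of the upper limit lowers the slope by at most $1/(2\sqrt3)$, because $g(\chi_0)=1/(1+\mu-\mu^2)\le1$ and $d\chi_0/d\mu\le1/\sqrt3$. As $\pi/6>1/(2\sqrt3)$, every root has a positive slope, and the root is unique.

*The equation $b+a=\pi$.* For $X\ge1$, $P$ is a product of four positive affine functions of $\mu$. So $P^{-1/2}$ is log-convex, and $a$ is convex. The period $b$ is convex too. Their sum equals $7\pi/6$ at $\mu=0$ and diverges as $\mu\to1$.

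At $\mu=1/2$, one has $g\le1$, so $a\le\frac12\arccos\frac14<0.66$. The roots of Eq. (8) are then $1$ and $q_\pm=(3\pm\sqrt5)/2$, so

$$b\le\int_{q_+}^\infty\frac{dq}{(q-1)\sqrt{q-q_+}}=\frac\pi{\sqrt{q_+-1}}<2.47.$$

Thus $a+b<\pi$ at $\mu=1/2$, and there are exactly two roots.

Since $a<b-a<b+a$, we obtain two separated windows, $\{a<\pi<b-a\}$ and $\{b+a<\pi\}$.

#### 2. Negative detuning

Let $\nu=-\mu\in(0,1)$. For $X\ge1$, one has $P\ge\frac34X^2(X-1)$. Hence $a\le\pi/(2\sqrt3)<1$.

*The range $\nu<1/8$.* Here $g\ge1$, so $b+a>\pi$. The function $b-a=\frac12\int_{\chi_0}^{2\pi}g\,d\chi$ increases with $\nu$ from $5\pi/6$ to infinity, so it equals $\pi$ once. At $\nu=1/8$ the period is infinite, and Eq. (18) reduces to $a<\pi$, which holds.

*The range $\nu>1/8$.* Here $X_0=\nu^2$, and the substitution $X=\nu^2+y^2$ gives

$$b=\int_0^\infty\frac{dy}{\sqrt G},\qquad \frac b2-a=\frac12\int_0^{\sqrt{1-\nu^2}}\frac{dy}{\sqrt G},$$

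where

$$G=y^4+2By^2+\nu^3(1+\nu)=(y^2+B)^2+\frac{8\nu-1}{64},\qquad B=\nu^2+\frac\nu2-\frac18.$$

Both integrals decrease with $\nu$. Rescaling $y$ by $\sqrt\nu$ shows that $\sqrt\nu\,b$ decreases as well. At $\nu=1$, one has $(y^2+11/8)^2\le G\le(y^2+\sqrt2)^2$, so $1.32<b<1.34$ and $a=b/2$. It follows that $b-a$ and $2b-a$ both decrease from infinity to values below $\pi$. Each equals $\pi$ exactly once.

Next consider $b+a$, which diverges as $\nu\to1/8$. For $\nu\ge2/3$, one has $b\le\pi/(2\sqrt B)<2$, so $b+a<\pi$. At a root we therefore have $\nu<2/3$ and $b>2$, which gives

$$-\frac{db}{d\nu}\ge\frac b{2\nu}>\frac32,\qquad \frac{da}{d\nu}\le\frac{a\nu}{1-\nu^2}<\frac65.$$

Every root has a negative slope, so the root is unique.

It remains to exclude $j\ge2$. We have $b>1.32/\sqrt\nu$ and

$$a\ge\frac14\int_1^\infty\frac{dX}{(X+\frac12)\sqrt{X-\nu^2}}=\frac1{2\sqrt{\nu^2+1/2}}\arctan\sqrt{\frac{\nu^2+1/2}{1-\nu^2}}.$$

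This bound increases with $\nu$. It exceeds $0.43$ at $\nu=0$ and $0.52$ at $\nu=0.9$. Thus $2b+a>2.78+0.43$ for $\nu\le0.9$, and $2b+a>2.64+0.52$ for $\nu\ge0.9$. In both cases $2b+a>\pi$.

We obtain two separated windows, $\{\pi<b-a\}$ and $\{b+a<\pi<2b-a\}$.

#### 3. Values between the windows

Outside the closures of the windows, $H_T<0$ at $\kappa=0$, and this persists for small $\kappa$. Then $Q=\operatorname{sgn}\delta+\operatorname{round}(\theta_T/\pi)$, which can be evaluated at $\kappa=0$. There are three cases.

- If $\delta>0$ and $a>\pi$, then $\chi(T)<\chi_0$, so $Q=1$.
- On the other positive plateaus, and on the plateau with $\nu<1/8$, one has $b-a<\pi<b+a$. Then $|\chi(T)-2\pi|<\chi_0<\pi/2$, so $\theta_T+\pi\operatorname{sgn}\delta\in(-\pi/2,0)$ and $Q=0$.
- For $\nu>1/8$, the second expression in Eq. (15) never vanishes, so $2\theta$ stays in $(-3\pi/2,\pi/2)$. The condition $H_T<0$ then forces $\theta_T\in(-\pi/2,0)$, so $Q=-1$.

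Theorem 2(a) covers the remaining range $|\delta|\le1/2$. ∎

### G. Number of transitions: proof of Theorem 4(c)

At $\kappa=0$, $H_T$ is analytic in $\delta$. So $K$ splits into finitely many intervals on which $W$ is monotone. Applying Eq. (17) and the intermediate value theorem on each gives at least $V/\kappa-O(1)$ transitions.

For the upper bound, note that $dS/dx=2\kappa n_T$ at a transition. There,

$$\frac{d\Theta}{d\delta}=-\frac{\Delta}{2\kappa n_T},\qquad \Delta(\delta,\kappa)=\frac{dH_T}{d\delta}-2\kappa n_T\frac{d\theta_T}{d\delta}.$$

The function $\Delta$ is analytic in a complex neighbourhood of $K\times\{0\}$. At $\kappa=0$ it is not identically zero on either component of $K$, because $H_T$ changes sign on both. By Hurwitz's theorem, the number of its zeros in $K$ stays bounded as $\kappa\to0$.

Between two consecutive zeros, $\Theta$ crosses all the levels $\pi/2+\pi\mathbb Z$ in the same direction, so it crosses each at most once. The number of transitions in such an interval is at most one plus the modulus of the increment of $\Theta/\pi$. Summing over this bounded number of intervals and using Eq. (17) gives at most $V/\kappa+O(1)$. ∎

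### H. Averaging: proof of Theorem 5

Take $\omega=1$. Define $z$ exactly by the expression for $\psi$ in Sec. II A together with $\dot\psi=\sqrt{\epsilon/6\alpha}\,(iz\,e^{it+i\pi/4}+\mathrm{c.c.})$. Equation (1) becomes

$$\dot z=\frac\epsilon4\left[\mathcal G(z,\phi)+\tilde{\mathcal G}(z,\phi,t)\right]+O(\epsilon^2).$$

Here $\mathcal G$ is the right-hand side of Eq. (2), and $\tilde{\mathcal G}$ is a trigonometric polynomial in $t$ with period $\pi$ and zero mean.

Let $\mathcal U$ be the zero-mean primitive of $\tilde{\mathcal G}$ at fixed $z$ and $\phi$, and set $z=\zeta+\frac\epsilon4\mathcal U(\zeta,\phi,t)$. Since $\phi$ is continuous with $\dot\phi=O(\epsilon)$, we get $\dot\zeta=\frac\epsilon4\mathcal G+O(\epsilon^2)$, uniformly in $C^1$ on bounded sets. By Gronwall's inequality, $z$ stays within $O(\epsilon)$ of the solution of Eq. (2) on any fixed interval of $u$, provided that it starts within $O(\epsilon)$.

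For constant $\phi$, the averaging theorem [11] states that a hyperbolic fixed point of the averaged equation continues to a periodic solution of the same stability type, at distance $O(\epsilon)$. The two sinks thus give the two subharmonic cycles, which are opposite by symmetry. A quadratic Lyapunov function of the sink, applied to the difference from the cycle, shows that each cycle traps and attracts a small neighbourhood whose size is independent of $\epsilon$.

Since $\delta$ is not a transition, the solution of Eq. (2) enters such a neighbourhood at a finite $u$ and stays a positive distance from the origin until then. For small $\epsilon$, the exact envelope does the same, with a phase that differs by $O(\epsilon)$. The two integers $Q$ therefore coincide. ∎
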